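\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\kk}[1]{\langle #1,\kappa\rangle}

\title[Killing versus catastrophes for arbitrary rates]{Killing versus catastrophes: arbitrary rates,\\ large jumps, and explosion}
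\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baake, Cordero, Di Gaspero and Wakolbinger found two identities between the absorption probabilities of a birth-death process with killing and the equilibrium of a birth-death process with catastrophes. They assume a constant killing parameter and growth conditions on the birth and death rates. We remove the growth conditions, and extend the correspondence to state-dependent killing and to jumps of any size. The process with catastrophes can explode, even under the original conditions, and we give a necessary and sufficient criterion for this. Once it is continued through its explosions, both identities hold for all positive birth and death rates.

As an application, we relate the stationary moments of any $\Lambda$-Wright--Fisher process with selection and mutation to a pruned lookdown ancestral selection graph.
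\end{abstract}
\maketitle

\noindent\emph{keywords:} birth-death processes; killing; catastrophes; explosion; level crossings; Green function; ancestral selection graph.

\tableofcontents

\section{Introduction and main result}

A disaster can be built into a birth-death process in two ways. It may end the process, which is called \emph{killing} \cite{vDZ}, or remove part of the population, which is called a \emph{catastrophe} \cite{BGR}. Baake, Cordero, Di Gaspero and Wakolbinger \cite{BCDW} discovered that absorption in the first model and equilibrium in the second determine each other. We investigate how far this correspondence extends.

Write $\N=\{1,2,\dots\}$, $\Nb=\N\cup\{\infty\}$ and $[n]=\{1,\dots,n\}$. A chain specified by its rates is always the minimal one, so it is sent to a cemetery $\Delta$ if it explodes. Given positive numbers $\lambda_i,\mu_i,\kappa$, the processes of \cite{BCDW} are the chain $X$ on $\N_0\cup\{\Delta\}$ and the chain $Z$ on $\N$ with rates
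\begin{align}
 &q_X(i,i+1)=i\lambda_i,\qquad q_X(i,i-1)=i\mu_i,\qquad q_X(i,\Delta)=i\kappa,\label{Xrates}\\
 &q_Z(i,i+1)=i\lambda_{i+1},\qquad q_Z(i,j)=\kappa+(i-1)\mu_{i+1}\one_{\{j=i-1\}},\quad 1\le j<i.\label{Zrates}
\end{align}
We call this the \emph{homogeneous birth-death case}. Let $b_i$ be the probability that $X$, started in $i$, is absorbed in $0$. The main theorem of \cite{BCDW} states that, if
\begin{equation}\label{old}
 \sum_i\frac1{\lambda_i}=\infty\qquad\text{and}\qquad\sum_i\frac1{\mu_i}=\infty,
\end{equation}
then $Z$ has an equilibrium, whose weights $w_n$ and tails $a_n=1-w_1-\dots-w_n$ satisfy
\begin{align}
 \frac{b_{n+1}}{b_2}&=\frac{w_n}{w_1}\prod_{j=1}^{n-1}\frac{\mu_{j+2}}{\lambda_{j+1}},&&n\ge1,\label{idA}\\
 a_n&=\frac{b_{n+1}-b_{n+2}}{b_1-b_2}\prod_{j=1}^{n}\frac{\lambda_{j+1}}{\mu_{j+1}},&&n\ge0.\label{idB}
\end{align}
The theorem also covers finite state spaces, where no condition is needed. For the rates that arise from the Wright--Fisher diffusion, \eqref{idB} goes back to \cite{Taylor} for $n=1$ and to \cite{BCD} for general $n$.

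We will see that \eqref{old} is neither necessary nor sufficient for the minimal chain $Z$ to have an equilibrium. For $\lambda_i=2i$ and $\mu_i=\kappa=1$, both series diverge and yet $Z$ explodes (Example~\ref{ex}). The assertion in \cite{BCDW} that the first condition in \eqref{old} rules out explosion therefore needs correction. The identities themselves survive: they hold \emph{for all rates} if $Z$ is continued after explosion. Moreover, they are instances of identities that need neither a constant $\kappa$ nor nearest-neighbour jumps. We now describe this general setting.

A \emph{rate matrix} is an array $r(i,j)\ge0$, $i,j\in\N$, with $r(i,i)=0$ and $r(i)\coloneqq\sum_jr(i,j)<\infty$. It is determined by its \emph{crossing rates}
\[
 C_r(i,n)\coloneqq\sum_{j>n}r(i,j)\quad\text{for }i\le n,\qquad
 C_r(i,n)\coloneqq\sum_{j\le n}r(i,j)\quad\text{for }i>n .
\]
Our parameters are an irreducible rate matrix $q$, killing rates $\kappa_i\ge0$, and landing weights $\rho_j\ge0$ with $\rho_1=1$. Put $c_n\coloneqq\rho_1+\dots+\rho_n$.

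\begin{definition}\label{def:pair}
Let $W$ be the chain on $\N$ that jumps according to $q$ and is killed at rate $\kappa_i$ in state $i$. An irreducible chain $Z$ on $\N$ is \emph{paired} with $W$ if its rates are
\begin{equation}\label{pair}
 q_Z(i,j)=q^c(i,j)+\kappa_i\rho_j\one_{\{j<i\}},
\end{equation}
where $q^c$ is a rate matrix with $C_{q^c}(i,n)=c_nC_q(i,n)$ for all $i,n$.
\end{definition}

Thus the rate of crossing between $n$ and $n+1$ is multiplied by $c_n$, and killing is replaced by catastrophes. The matrix $q^c$ exists if and only if, for each $i$, the sequence $(c_nC_q(i,n))_{n\ge i}$ is non-increasing with limit $0$. This puts no restriction on the downward jumps of $W$ or on the upward jumps of $Z$. Every \emph{upward skip-free} $W$, meaning $q(i,j)=0$ for $j>i+1$, has a partner $Z$. Every irreducible birth-death process with added catastrophes of the product form $\kappa_i\rho_j$ occurs as a $Z$. This includes total, uniform and truncated geometric catastrophes.

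Let $\beta_i$ be the probability that $W$, started in $i$, ever visits $1$. Neither $\beta$ nor $Z$ depends on $\kappa_1$, so we may and do assume $\kappa_1>0$. The homogeneous birth-death case corresponds to
\begin{equation}\label{dict}
 q(i,i+1)=\lambda_{i+1},\quad q(i+1,i)=\mu_{i+2},\quad\kappa_i=\kappa,\quad\rho_i=1,\quad\beta_i=b_{i+1}/b_2,\qquad i\in\N .
\end{equation}
Indeed, \eqref{pair} then becomes \eqref{Zrates}, and $W$ has the same jump chain as $X-1$ until it visits $1$.

To deal with explosion, we let catastrophes act at infinity as well. Fix $\kappa_\infty>0$, with $\kappa_\infty=\kappa$ in the homogeneous case.

\begin{definition}\label{def:cont}
Let $Z^{(N)}$ be the chain on $[N]\cup\{\infty\}$ that moves like $Z$, except that all jumps out of $[N]$ lead to $\infty$, from where it jumps to $j\in[N]$ at rate $\kappa_\infty\rho_j$. A Markov chain $\overline Z$ on $\N$ or on $\Nb$, with an honest standard transition function $\overline P_t$, is the \emph{continuation} of $Z$ if
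\[
 \P_i\bigl(Z^{(N)}_t=j\bigr)\longrightarrow\overline P_t(i,j)\quad\text{as }N\to\infty,\qquad i\in\N,\ j\in\Nb,\ t\ge0 .
\]
Here $\overline P_t(i,\infty)\coloneqq0$ if the state space is $\N$.
\end{definition}

A non-explosive $Z$ is its own continuation. The \emph{balance equations} for a measure $v$ on $\Nb$ are
\begin{equation}\label{bal}
 v_jq_Z(j)=\sum_{i\in\N}v_iq_Z(i,j)+v_\infty\kappa_\infty\rho_j,\qquad j\in\N .
\end{equation}
For $v_\infty=0$, these are the usual ones.

\subsection{Main result}
Let $G(i,j)$ be the expected time that $W$, started in $i$, spends in $j$. Since $q$ is irreducible and $\kappa_1>0$, we have $0<G(i,j)\le G(j,j)<\infty$. Put
\[
 g_n\coloneqq G(1,n),\qquad\eps\coloneqq1-\sum_{n\in\N}\kappa_ng_n,\qquad g_\infty\coloneqq\frac{\eps}{\kappa_\infty},\qquad\phi_n\coloneqq\frac1{\P_1(W\text{ visits }n)} .
\]
So $\eps$ is the probability that $W$, started in $1$, is never killed; an explosion does not count as killing. Finally, let $\eta_1\coloneqq0$ and $\eta_k\coloneqq1/c_{k-1}-1/c_k$ for $k\ge2$, and set
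\[
 M\coloneqq\sup_{n\in\N}\ \sum_{k}\eta_k\frac{G(k,n)}{G(1,n)} .
\]

\begin{theorem}\label{main}
Let $W$ and $Z$ be paired.
\begin{itemize}
\item[\bf A.] The equations \eqref{bal} have a probability solution if and only if $\sum_ng_n<\infty$. This is automatic if $\liminf_i\kappa_i>0$. When the sum is finite, the continuation $\overline Z$ exists, and its law converges in total variation, from every initial state, to the equilibrium
\[
 w_n=g_n\Big/\sum_{j\in\Nb}g_j,\qquad n\in\Nb .
\]
This $w$ solves \eqref{bal}, and it is the only probability solution if $\eps=0$.

\item[\bf B.] For all $n\in\N$, the weights $g$ (and hence $w$, when it exists) satisfy
\begin{align}
 \sum_{i\le n<j<\infty}g_iq(i,j)\beta_j&=\sum_{i\le n<j<\infty}g_jq(j,i)\beta_i,\label{genA}\\
 \beta_n\sum_{n<j\le\infty}\kappa_jg_j&=\sum_{i\le n<j<\infty}\bigl[g_iq(i,j)(\beta_n-\beta_j)+g_jq(j,i)(\beta_i-\beta_n)\bigr].\label{genB}
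\end{align}
Given positive numbers $\pi_n$ with $\pi_1=1$, the product formula $g_n/g_1=\pi_n\beta_n$, $n\in\N$, holds for every choice of killing rates if and only if $\pi_iq(i,j)=\pi_jq(j,i)$ for all $i,j$.

\item[\bf C.] The minimal chain $Z$ is recurrent if and only if $\eps=0$ and either $(c_n)$ is bounded or $M=\infty$. For upward skip-free $W$, this is equivalent to
\begin{equation}\label{skipcrit}
 \sum_n\frac{\phi_{n+1}-\phi_n}{c_n}=\infty .
\end{equation}
If $Z$ is recurrent, $g$ is its invariant measure. If $Z$ is transient and $\sum_ng_n<\infty$, then $Z$ explodes almost surely.
\end{itemize}
\end{theorem}

Identities \eqref{genA} and \eqref{genB} generalise \eqref{idA} and \eqref{idB}. If $W$ is upward skip-free, \eqref{genA} gives $\beta_2,\beta_3,\dots$ successively in terms of $w$. If $W$ is downward skip-free, it gives the ratios $w_n/w_1$ successively in terms of $\beta$.

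In the setting of \cite{BCDW}, the criteria can be written in terms of the rates. Put
\[
 \pi_n\coloneqq\prod_{j=1}^{n-1}\frac{\lambda_{j+1}}{\mu_{j+2}},\qquad s_n\coloneqq\frac{\pi_1+\dots+\pi_n}{\lambda_{n+1}\pi_n}.
\]
We will see that $\phi$ is then given by
\begin{equation}\label{phirec}
 \phi_1=1,\qquad\phi_{n+1}=\phi_n+\frac{\kappa}{\lambda_{n+1}\pi_n}\sum_{j\le n}\pi_j\phi_j .
\end{equation}

\begin{theorem}\label{bd}
Let $X$ and $Z$ have the rates \eqref{Xrates} and \eqref{Zrates}, with arbitrary $\lambda_i,\mu_i,\kappa>0$.
\begin{itemize}
\item[\bf A.] The continuation $\overline Z$ exists, and its equilibrium $w$ satisfies both \eqref{idA} and \eqref{idB}. Moreover, $\|\overline P_t(i,\cdot)-w\|_{\rm TV}\le e^{-\kappa t}$ for all $i\in\N$.

\item[\bf B.] We have $w_\infty=\lim_n1/\phi_n$, and this vanishes if and only if $\sum_ns_n=\infty$. The latter condition is necessary and sufficient for the existence of a probability vector on $\N$ that solves the balance equations of $Z$ and satisfies \eqref{idA} or \eqref{idB}.

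\item[\bf C.] The minimal chain $Z$ has an equilibrium if and only if it is non-explosive, and this holds if and only if
\begin{equation}\label{bdcrit}
 \sum_n\frac{\phi_n}{n^2}=\infty .
\end{equation}
For given $(\lambda_i)$ and $\kappa$, condition \eqref{bdcrit} holds for every choice of $(\mu_i)$ if and only if
\begin{equation}\label{lamcrit}
 \sum_n\frac1{n^2}\prod_{j=2}^n\Bigl(1+\frac\kappa{\lambda_j}\Bigr)=\infty .
\end{equation}
\end{itemize}
\end{theorem}

There are thus three regimes: $Z$ does not explode; $Z$ explodes but $\overline Z$ spends no time at infinity; or $\overline Z$ spends a positive fraction of its time there. The identities hold in all three. Since $s_n\ge1/\lambda_{n+1}$, the first condition in \eqref{old} excludes the third regime. So the theorem of \cite{BCDW} is correct if ``equilibrium'' refers to $\overline Z$ or to the balance equations. The second condition in \eqref{old} is never needed. The genetic applications in \cite{BCDW} have bounded $\lambda_i$ and are unaffected by explosion.

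\subsection{Outline of the paper}
Section~\ref{sec:cross} compares $W$ and $Z$ through their fluxes across levels. That the level factor cancels from the stationary flux balance was observed, for the homogeneous birth-death case, in \cite[Lemma~2.2]{BCDW}. We apply this idea to Green functions, where an additional term records the escape to infinity. The description of the equilibrium of a restarted chain by a Green function is classical; see, for example, \cite{WS}.

Theorem~\ref{main} is proved in Sections~\ref{sec:A} and~\ref{sec:BC}, and Theorem~\ref{bd} in Section~\ref{sec:bd}. For upward skip-free chains, general recursive tests for recurrence and non-explosion are known \cite{Chen}. Condition \eqref{skipcrit} expresses such a test through the killed chain, while the criterion in terms of $M$ needs no skip-free structure. Section~\ref{sec:app} treats the $\Lambda$-Wright--Fisher model, and the appendix contains the standard facts on Green functions that we use.

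\section{Level crossings}\label{sec:cross}

In this section, measures are row vectors indexed by $\N$ with finite non-negative entries, and $\kk u\coloneqq\sum_{i\in\N}u_i\kappa_i$. We say that a measure $u$ has \emph{source} $\nu\in\mathbb R^{\N}$ for a chain with rate matrix $r$ and killing rates $k_i$ if
\begin{equation}\label{source}
 u_j\bigl(r(j)+k_j\bigr)=\nu_j+\sum_iu_ir(i,j),\qquad j\in\N .
\end{equation}
Define the net fluxes
\[
 J^r_n(u)\coloneqq\sum_{i\le n}u_iC_r(i,n)-\sum_{i>n}u_iC_r(i,n),\qquad
 F_n(u)\coloneqq J^q_n(u)-\sum_{n<i<\infty}\kappa_iu_i,
\]
which take values in $[-\infty,\infty)$.

Let $Z^\dagger$ be the chain with rates $q^\dagger(i,j)\coloneqq q^c(i,j)+\kappa_i\rho_j\one_{\{2\le j<i\}}$ that is killed at rate $\kappa_i$ in each $i\in\N$. If we restart $Z^\dagger$ in $1$ whenever it is killed, we obtain $Z$.

\begin{lemma}\label{flux}
Let $u$ be a measure with $\kk u<\infty$.
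\begin{enumerate}
\item It has source $\nu$ for $W$ if and only if $F_n(u)=\nu([n])-\kk u$ for all $n$.
\item It has source $\nu$ for $Z^\dagger$ if and only if $c_nF_n(u)=\nu([n])-\kk u$ for all $n$.
\item Together with a weight $u_\infty\ge0$, it solves \eqref{bal} if and only if $F_n(u)=\kappa_\infty u_\infty$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Definition~\ref{def:pair},
\begin{equation}\label{crossZ}
 C_{q_Z}(i,n)=c_n\bigl(C_q(i,n)+\kappa_i\one_{\{i>n\}}\bigr),\qquad
 C_{q^\dagger}(i,n)=C_{q_Z}(i,n)-\kappa_i\one_{\{i>n\}} .
\end{equation}
Hence $J_n^{q_Z}(u)=c_nF_n(u)$, and
\[
 J^q_n(u)+\sum_{i\le n}\kappa_iu_i=F_n(u)+\kk u,\qquad
 J^{q^\dagger}_n(u)+\sum_{i\le n}\kappa_iu_i=c_nF_n(u)+\kk u .
\]
All three claims now follow from Lemma~\ref{tech}(3). For the last one, note that \eqref{bal} says that $u$ has source $u_\infty\kappa_\infty\rho$ for $Z$ without killing.
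\end{proof}

Since $g$ has source $\delta_1$ for $W$ and $\kk g=1-\eps$, we get
\begin{equation}\label{Fg}
 F_n(g)=\eps=\kappa_\infty g_\infty,\qquad n\in\N .
\end{equation}
In particular, $g$ always solves \eqref{bal}. Now start $Z^\dagger$ in $1$. Let $h_n$ be the expected time it spends in $n$, and let $p\coloneqq1-\kk h$ be the probability that it is never killed.

\begin{proposition}\label{sandwich}
The measure $h+p\,\eta G$ has source $\delta_1$ for $W$, and
\begin{equation}\label{eq:sandwich}
 h\le g\le h+p\,\eta G .
\end{equation}
If $p=0$, then $\eps=0$ and $Z$ is recurrent with invariant measure $g$. If $p>0$, then $Z$ is transient; if also $\sum_ng_n<\infty$, it explodes almost surely from every state.
\end{proposition}

\begin{proof}
By \eqref{Fg} and Lemma~\ref{flux}(2), $g$ has a source $\nu$ for $Z^\dagger$ with $\nu([n])=1+\eps(c_n-1)$. Thus $\nu\ge\delta_1$, and Lemma~\ref{tech}(2) gives $g\ge h$.

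In particular, $h$ has finite entries, and so it has source $\delta_1$ for $Z^\dagger$. By Lemma~\ref{flux}(2), $F_n(h)=p/c_n$. Since $\eta([n])=1-1/c_n$, this can be written as
\[
 F_n(h)=1-p\,\eta([n])-\kk h .
\]
By Lemma~\ref{flux}(1), $h$ has source $\delta_1-p\eta$ for $W$. As $(\eta G)_n\le G(n,n)<\infty$, the measure $\eta G$ has source $\eta$. So $h+p\,\eta G$ has source $\delta_1$, and Lemma~\ref{tech}(2) completes the proof of \eqref{eq:sandwich}.

By the restarting construction, the expected time that $Z$ spends in $n$, when started in $1$, is $h_n\sum_{m\ge0}(1-p)^m$. As $0<h_1<\infty$, the chain is recurrent if and only if $p=0$. In that case \eqref{eq:sandwich} gives $g=h$, hence $\eps=p=0$, and $g$ is invariant by \eqref{Fg}. If $p>0$, the expected lifetime of $Z$ from $1$ is at most $\sum_ng_n/p$. If this is finite, then by irreducibility the expected lifetime is finite from every state.
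\end{proof}

\section{Proof of Theorem~\ref{main}~A}\label{sec:A}

\subsection{The balance equations}
If $\liminf_i\kappa_i>0$, then $\kk g\le1$ implies $\sum_ng_n<\infty$. Whenever this sum is finite, $w$ is a probability solution of \eqref{bal} by \eqref{Fg}.

Conversely, let $v$ be a probability solution. The equation for $j=1$ shows that $K\coloneqq\kk v+\kappa_\infty v_\infty$ is finite. By Lemma~\ref{flux}(1) and (3), the restriction of $v$ to $\N$ has source $K\delta_1$ for $W$. If $K$ were $0$, we would have $v_1=v_\infty=0$, and so $v=0$ by Lemma~\ref{tech}(4). Hence $K>0$. Since $v\ge Kg$ on $\N$, it follows that $\sum_ng_n<\infty$.

If $\eps=0$, then $K\ge\kk v\ge K\kk g=K$. This forces $v_\infty=0$ and $v_1=Kg_1$. Lemma~\ref{tech}(4), applied to $v-Kg$, gives $v=Kg$, that is, $v=w$.

\subsection{The continuation}
Assume $\sum_ng_n<\infty$. If $p=0$, then by Proposition~\ref{sandwich} the chain $Z$ is recurrent, hence non-explosive, and has the invariant distribution $w$ on $\N$. So $\overline Z=Z$ converges to $w$ \cite[Sections~3.5 and~3.6]{Norris}. It remains to treat the case $p>0$, in which $Z$ explodes. The following lemma holds in both cases.

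\begin{lemma}\label{trunc}
The chains $Z^{(N)}$ have stationary distributions $w^N$ that converge to $w$ in $\ell^1(\Nb)$.
\end{lemma}

\begin{proof}
Let $g^N_j$ be the expected time that $W$, started in $1$, spends in $j\in\N$ before leaving $[N]$. Put $g^N_\infty\coloneqq(1-\kk{g^N})/\kappa_\infty$. The measure $g^N$ has a source for $W$ that agrees with $\delta_1$ on $[N]$. By Lemma~\ref{flux}(1), therefore,
\[
 c_nF_n(g^N)=c_n\kappa_\infty g^N_\infty,\qquad n\le N .
\]
In view of \eqref{crossZ}, this says that under $g^N$ the fluxes of $Z^{(N)}$ into and out of $[n]$ agree, for every $n\le N$. So $g^N$ is stationary for this finite chain. As $N\to\infty$, we have $g^N_j\uparrow g_j$ for $j\in\N$, and hence $g^N_\infty\downarrow g_\infty$. Normalising gives the claim.
\end{proof}

Let $\tau_N$ be the time at which $Z$ first leaves $[N]$. These times increase to the explosion time $\zeta$. For $\alpha>0$ and $i,j\in\N$, put
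\[
 U^N_\alpha(i,j)\coloneqq\int_0^\infty e^{-\alpha t}\,\P_i(Z_t=j,\ t<\tau_N)\,\dd t,\qquad z^N_\alpha(i)\coloneqq\E_i[e^{-\alpha\tau_N}].
\]
Set $U^N_\alpha(i,j)\coloneqq0$ if $i$ or $j$ is $\infty$, and $z^N_\alpha(\infty)\coloneqq1$. Define $U_\alpha$ and $z_\alpha$ in the same way with $\zeta$ in place of $\tau_N$. Then $U^N_\alpha\uparrow U_\alpha$ and $z^N_\alpha\downarrow z_\alpha$, and $z_\alpha>0$ because $Z$ explodes.

By the strong Markov property, the resolvent $R^N_\alpha$ of $Z^{(N)}$ satisfies
\[
 R^N_\alpha(i,\cdot)=U^N_\alpha(i,\cdot)+z^N_\alpha(i)\,R^N_\alpha(\infty,\cdot).
\]
We multiply by $\alpha w^N_i$, sum over $i$, and use $\alpha w^NR^N_\alpha=w^N$. Writing $w(z)\coloneqq\sum_{i\in\Nb}w_iz(i)$, we find
\[
 \alpha R^N_\alpha(\infty,\cdot)=\frac{w^N-\alpha w^NU^N_\alpha}{w^N(z^N_\alpha)} .
\]
The rows of $\alpha U^N_\alpha$ have mass at most $1$. By Lemma~\ref{trunc} and monotone convergence, the numerator thus converges in $\ell^1(\Nb)$, and the denominator converges to $w(z_\alpha)>0$. Consequently, for each $i\in\Nb$, the row $R^N_\alpha(i,\cdot)$ converges in $\ell^1(\Nb)$ to
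\begin{equation}\label{resolvent}
 \overline R_\alpha(i,\cdot)\coloneqq U_\alpha(i,\cdot)+z_\alpha(i)\,\frac{w-\alpha wU_\alpha}{\alpha\,w(z_\alpha)} .
\end{equation}
This convergence preserves non-negativity, the row sums $1/\alpha$, and the resolvent equation. It also gives $\alpha w\overline R_\alpha=w$.

Let $S\coloneqq\Nb$ if $w_\infty>0$. Otherwise the column $\overline R_\alpha(\cdot,\infty)$ vanishes, and we restrict $\overline R_\alpha$ to $S\coloneqq\N$. Let $\alpha\to\infty$. For $i\in\N$ we have $\alpha\overline R_\alpha(i,i)\ge\alpha U_\alpha(i,i)\to1$ and $z_\alpha(i)\to0$. If $w_\infty>0$, it follows that
\begin{equation}\label{inftyinfty}
 \alpha\overline R_\alpha(\infty,\infty)=w_\infty/w(z_\alpha)\longrightarrow1 .
\end{equation}
We now use the Hille--Yosida theorem for countable state spaces \cite[Section~1.3]{Anderson}. It states that a non-negative solution of the resolvent equation, with row sums $1/\alpha$ and with $\alpha\overline R_\alpha(i,i)\to1$ for all $i$, is the Laplace transform of a unique honest standard transition function $\overline P_t$.

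For $i\in\N$ and $N\ge i$, the function $t\mapsto\P_i(Z^{(N)}_t=j)$ is Lipschitz with constant $q_Z(i)$. By the Arzel\`a--Ascoli theorem and uniqueness of Laplace transforms, it converges to $\overline P_t(i,j)$. Thus $\overline P_t$ defines the continuation.

Uniqueness of Laplace transforms also gives $w\overline P_t=w$. By \eqref{resolvent}, every $j\in S$ is accessible from every $i\in\N$. If $\infty\in S$, this state is not absorbing, since the ratio in \eqref{inftyinfty} is less than $1$. The diagonal of a standard transition function is positive, so $\overline P_1$ is irreducible and aperiodic, with stationary distribution $w$. Hence $\|\overline P_t(i,\cdot)-w\|_{\rm TV}\to0$ along the integers. This distance is non-increasing in $t$, which completes the proof of Part~A.\qed

\begin{remark}
Resolvents of the form \eqref{resolvent} are known from the construction of chains with a prescribed invariant measure \cite{Pollett}. Here the measure is not prescribed, but comes from the truncations.

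If $w_\infty>0$, the continuation leaves $\infty$ at the intended rates. Indeed, $y_\alpha\coloneqq w-\alpha wU_\alpha$ satisfies $0\le y_\alpha\le w$, and by \eqref{bal} and Lemma~\ref{tech}(2),
\[
 \bigl(\alpha+q_Z(j)\bigr)y_\alpha(j)=w_\infty\kappa_\infty\rho_j+\sum_{i\in\N}y_\alpha(i)q_Z(i,j),\qquad j\in\N.
\]
So $y_\alpha\to0$ on $\N$ as $\alpha\to\infty$, and dominated convergence gives $\alpha^2\overline R_\alpha(\infty,j)\to\kappa_\infty\rho_j$. For unbounded $(c_n)$, the state $\infty$ is therefore instantaneous, as in Kolmogorov's classical example (see \cite{Anderson}).
\end{remark}

\section{Proof of Theorem~\ref{main}~B and C}\label{sec:BC}

\subsection{The identities}
Start $W$ in $1$. Almost surely, it visits $1$ only finitely often. Its path up to the last visit is a closed loop, which leaves $[n]$ as often as it enters $[n]$. A jump from $i$ to $j$ belongs to this loop exactly if $W$ is in $1$ at or after the jump. By the Markov property and Lemma~\ref{tech}(1), the expected number of such jumps is $g_iq(i,j)\beta_j$. This proves \eqref{genA}. Both sides are finite, since the left one is at most $\sum_{i\le n}g_iq(i)$.

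Equation \eqref{Fg} reads
\[
 \sum_{n<j\le\infty}\kappa_jg_j=\sum_{i\le n<j<\infty}\bigl[g_iq(i,j)-g_jq(j,i)\bigr].
\]
Multiplying by $\beta_n$ and using \eqref{genA} gives \eqref{genB}.

Since $G(n,1)=\beta_ng_1$, the product formula is equivalent to
\begin{equation}\label{sym}
 G(1,n)=\pi_nG(n,1),\qquad n\in\N .
\end{equation}
If $q$ is reversible with respect to $\pi$, this follows by reversing the paths in \eqref{series}.

Conversely, suppose that \eqref{sym} holds for all killing rates. Let $G'$ be the Green function obtained by increasing one rate $\kappa_j$ by $1$. Decomposing at the additional killing gives $G(k,l)=G'(k,l)+G'(k,j)G(j,l)$, whence
\[
 G'(k,l)=G(k,l)-\frac{G(k,j)G(j,l)}{1+G(j,j)} .
\]
Comparing \eqref{sym} for $G$ and for $G'$, we obtain $G(1,j)G(j,n)=\pi_nG(n,j)G(j,1)$. Using \eqref{sym} once more gives $\pi_jG(j,n)=\pi_nG(n,j)$. Now take all killing rates equal to $\kappa$ and let $\kappa\to\infty$. Then $\kappa^2G(j,n)\to q(j,n)$ for $j\ne n$, and reversibility follows. This proves Part~B.\qed

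\subsection{The recurrence criterion}
By Proposition~\ref{sandwich}, recurrence is equivalent to $p=0$ and implies $\eps=0$. That proposition also contains the last two assertions of Part~C. The general criterion thus follows from an exact formula for $p$.

\begin{proposition}
Let $\eps=0$. If $(c_n)$ is bounded, then $p=0$. Otherwise $p=1/M$, where $1/\infty=0$.
\end{proposition}

\begin{proof}
Put $c_\infty\coloneqq\lim_nc_n$. By irreducibility, $W$ is killed almost surely from every state, so $\kk{\eta G}=\eta(\N)=1-1/c_\infty$. By Proposition~\ref{sandwich}, $u\coloneqq h+p\,\eta G-g$ is non-negative and has source $0$ for $W$. Furthermore,
\[
 0\le\kk u=(1-p)+p\,(1-1/c_\infty)-1=-p/c_\infty .
\]
If $c_\infty<\infty$, this gives $p=0$. Suppose from now on that $c_\infty=\infty$. Then $\kk u=0$, so $u_1=0$, and $u=0$ by Lemma~\ref{tech}(4). Hence $p\,\eta G\le g$, that is, $p\le1/M$.

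For the reverse inequality we may assume $M<\infty$. Then $h'\coloneqq g-\eta G/M$ is non-negative, has source $\delta_1-\eta/M$ for $W$, and satisfies $\kk{h'}=1-1/M$. Lemma~\ref{flux}(1) gives
\[
 F_n(h')=1-\frac{1-1/c_n}{M}-\Bigl(1-\frac1M\Bigr)=\frac{1-\kk{h'}}{c_n}.
\]
By Lemma~\ref{flux}(2), $h'$ has source $\delta_1$ for $Z^\dagger$. So $h\le h'$, and $1-p=\kk h\le1-1/M$.
\end{proof}

Finally, let $W$ be upward skip-free and started in $1$. Then $\phi$ is non-decreasing. Each state is visited only finitely often, so $W$ is never killed if and only if it visits every state, up to a null set. Therefore
\begin{equation}\label{epsphi}
 \eps=\lim_n1/\phi_n .
\end{equation}
The strong Markov property gives $G(1,n)\ge G(k,n)/\phi_k$, with equality for $k\le n$. Thus
\begin{equation}\label{Mphi}
 \sum_{k\le n}\eta_k\phi_k\le\frac{(\eta G)_n}{g_n}\le\sum_k\eta_k\phi_k,\qquad\text{and so}\qquad M=\sum_k\eta_k\phi_k .
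\end{equation}
If $\phi$ is bounded, then $\eps>0$ and the series in \eqref{skipcrit} converges. If $\phi$ is unbounded and $c$ is bounded, then $\eps=0$ and the series diverges. If both are unbounded, then $\eps=0$ and $1/c_n=\sum_{k>n}\eta_k$, so the series equals $\sum_k\eta_k(\phi_k-1)=M-1$. In each case, \eqref{skipcrit} agrees with the general criterion. This proves Part~C.\qed

\section{Proof of Theorem~\ref{bd}}\label{sec:bd}

We apply Theorem~\ref{main} with the parameters \eqref{dict}. Here $c_n=n$ and $w=\kappa g$, so $w_\infty=\eps$.

\begin{proof}[Proof of Part A]
The continuation exists by Theorem~\ref{main}~A. Identity \eqref{genA} reads $w_n\lambda_{n+1}\beta_{n+1}=w_{n+1}\mu_{n+2}\beta_n$. Hence $w_n=w_1\pi_n\beta_n$, which is \eqref{idA}. Identity \eqref{genB} reads $\kappa a_n\beta_n=w_n\lambda_{n+1}(\beta_n-\beta_{n+1})$. Therefore, for $n\ge1$,
\begin{equation}\label{tail}
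 \kappa a_n=\frac{w_1\mu_2}{b_2}\,(b_{n+1}-b_{n+2})\prod_{j=1}^n\frac{\lambda_{j+1}}{\mu_{j+1}} .
\end{equation}
This also holds for $n=0$, because the first-step equation for $b_2$ gives
\[
 \kappa a_0=\kappa w_1+\kappa a_1=\frac{w_1}{b_2}\bigl(\kappa b_2+\lambda_2(b_2-b_3)\bigr)=\frac{w_1\mu_2}{b_2}(b_1-b_2).
\]
Dividing \eqref{tail} by this equation proves \eqref{idB}.

The chain $Z^{(N)}$ can be constructed with a Poisson clock of rate $\kappa$ that sends every state to $1$. Coupling at the first ring shows that its law at time $t$ is within $e^{-\kappa t}$ of $w^N$ in total variation. This bound passes to the limit by Lemma~\ref{trunc} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Part B]
For $n\le m$ we have $\P_n(W\text{ visits }m)=\phi_n/\phi_m$. A first-step decomposition, with $\phi_0\coloneqq\phi_1=1$, gives
\[
 \lambda_{n+1}(\phi_{n+1}-\phi_n)=\kappa\phi_n+\mu_{n+1}(\phi_n-\phi_{n-1}),\qquad n\ge1 .
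\]
Multiplying by $\pi_n$, using $\pi_n\mu_{n+1}=\pi_{n-1}\lambda_n$ for $n\ge2$, and summing yields \eqref{phirec}. Since $1\le\phi_j\le\phi_n$ for $j\le n$, we deduce
\begin{equation}\label{bounds}
 \max\Bigl\{1+\kappa\sum_{j<n}s_j,\ \prod_{j=2}^n\Bigl(1+\frac\kappa{\lambda_j}\Bigr)\Bigr\}\le\phi_n\le\prod_{j<n}(1+\kappa s_j).
\end{equation}
Together with \eqref{epsphi}, this proves the first assertion.

If $w_\infty=0$, then $w$ is a probability vector of the required kind. Conversely, let $v$ be a probability vector on $\N$ that solves the balance equations. If it satisfies \eqref{idB}, it has the same tails as $w$, so $w_\infty=0$. If it satisfies \eqref{idA}, it is a positive multiple of $g$ on $\N$. As $F_n(v)=0$ by Lemma~\ref{flux}(3), equation \eqref{Fg} then gives $\eps=0$.
\end{proof}

\begin{proof}[Proof of Part C]
By Proposition~\ref{sandwich}, $Z$ is either positive recurrent or explodes almost surely. By \eqref{Mphi}, $M=\sum_{k\ge2}\phi_k/(k(k-1))$. If this is infinite, then $\phi$ is unbounded and $\eps=0$. So the criterion of Theorem~\ref{main}~C is \eqref{bdcrit}.

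By \eqref{bounds}, condition \eqref{lamcrit} implies \eqref{bdcrit}. For the converse, note that
\begin{equation}\label{srec}
 s_1=1/\lambda_2,\qquad s_n=(1+\mu_{n+1}s_{n-1})/\lambda_{n+1},\quad n\ge2 .
\end{equation}
We can thus choose $\mu_3,\mu_4,\dots$ successively so small that $s_n\le1/\lambda_{n+1}+2^{-n}$. Then \eqref{bounds} gives $\phi_n\le e^\kappa\prod_{j=2}^n(1+\kappa/\lambda_j)$. For this choice, \eqref{bdcrit} implies \eqref{lamcrit}.
\end{proof}

\begin{remark}
The derivation of the two identities in Part~A applies to the birth-death matrix $q$ of \eqref{dict} with any $(\kappa_i)$ and $(\rho_j)$ for which $\sum_ng_n<\infty$. One lets $X$ be killed at rate $i\kappa_{i-1}$ in $i\ge2$. Then \eqref{idA} is unchanged, and \eqref{idB} holds with $a_n$ replaced by $\sum_{n<j\le\infty}\kappa_jw_j\big/\sum_{j\in\Nb}\kappa_jw_j$.
\end{remark}

\begin{example}\label{ex}
All three regimes occur.

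(a) Suppose $\lambda_i\le\mu_i$ for all $i$. Then $\lambda_{n+1}\pi_n\le\mu_2$, so $s_n\ge1/\mu_2$ and $\phi_n$ grows at least linearly. Hence $Z$ is non-explosive, however fast the rates grow. For $\lambda_i=\mu_i=i^2$, both conditions in \eqref{old} fail.

(b) Let $\lambda_i=\lambda i$ and $\mu_i=1$, so that \eqref{old} holds. By \eqref{srec}, $s_n=1/(\lambda n)+O(n^{-2})$. By \eqref{bounds}, $\phi_n$ is of order $n^{\kappa/\lambda}$. Thus $w_\infty=0$, but \emph{$Z$ explodes if and only if $\kappa<\lambda$}.

The explosion can also be checked directly. Let $0<\gamma<1-\kappa/\lambda$ and $f(i)=i^{-\gamma}$. Then
\[
 \sum_jq_Z(i,j)\bigl(f(j)-f(i)\bigr)=\gamma\,i^{1-\gamma}\Bigl(\frac\kappa{1-\gamma}-\lambda+o(1)\Bigr),
\]
which is negative for all $i$ above some $i_0$. By optional stopping, $Z$ reaches $[i_0]$ from $i>i_0$ with probability at most $f(i)/f(i_0)<1$. So $Z$ is transient. But it jumps to $1$ at rate at least $\kappa$ from every other state, so it would be recurrent if it did not explode.

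(c) For $\lambda_i=i^2$ and $\mu_i=1$, we have $s_n=O(n^{-2})$, and so $w_\infty>0$.
\end{example}

\section{An application}\label{sec:app}

Consider the two-type $\Lambda$-Wright--Fisher model, where $\Lambda$ is a finite measure on $[0,1]$. The fit type has selective advantage $\sigma>0$. Mutations to the fit and to the unfit type occur at rates $\theta_0>0$ and $\theta_1>0$. In the $\Lambda$-coalescent, the number of lines jumps from $j$ to $i$ at rate
\[
 m_\Lambda(j,i)\coloneqq\binom j{j-i+1}\int_{[0,1]}x^{j-i-1}(1-x)^{i-1}\Lambda(\dd x),\qquad1\le i<j .
\]
Two ancestral line-counting processes add further jumps to these. In state $j$:
\begin{itemize}
\item the \emph{killed ancestral selection graph} $\cR^\Lambda$ jumps to $j+1$ at rate $j\sigma$, to $j-1$ at rate $j\theta_1$, and to $\Delta$ at rate $j\theta_0$;
\item the \emph{pruned lookdown ancestral selection graph} $\cL^\Lambda$ jumps to $j+1$ at rate $j\sigma$, to $j-1$ at rate $(j-1)\theta_1$, and to each $i\in[j-1]$ at rate $\theta_0$.
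\end{itemize}
The probability $b_n$ that $\cR^\Lambda$ is absorbed in $0$ from $n$ is the $n$th stationary moment of the frequency of the unfit type \cite[Section~2.2]{CM}. The equilibrium of $\cL^\Lambda$ determines the type distribution of the common ancestor \cite{BLW}. The two are related in \cite{BCDW} for $\Lambda=2\delta_0$.

With multiple mergers, the relation involves a change of measure. Put
\[
 T_\Lambda(u)\coloneqq\int_{(u,1]}x^{-2}\Lambda(\dd x),\qquad\Lambda'(\dd u)\coloneqq(1-u)\Lambda(\dd u)+u^2T_\Lambda(u)\,\dd u .
\]
The measure $\Lambda'$ is finite, because $u^2T_\Lambda(u)\le\Lambda([0,1])$.

\begin{lemma}\label{Lam}
For $1\le n<j$, we have $C_{m_{\Lambda'}}(j,n)/n=C_{m_\Lambda}(j+1,n+1)/(j+1)$.
\end{lemma}

\begin{proof}
A merger takes $j$ lines to at most $n$ lines if at least $j-n+1$ of them take part. A binomial variable with parameters $j$ and $x$ is at least $j-n+1$ with probability $n\binom jn\int_0^xu^{j-n}(1-u)^{n-1}\dd u$. Integrating against $x^{-2}\Lambda(\dd x)$ and adding the contribution of the atom at $0$ gives
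\[
 C_{m_\Lambda}(j,n)=\Lambda(\{0\})\binom j2\one_{\{j=n+1\}}+n\binom jn\int_0^1u^{j-n}(1-u)^{n-1}T_\Lambda(u)\,\dd u .
\]
Now $\Lambda'(\{0\})=\Lambda(\{0\})$, and by Fubini's theorem,
\[
 T_{\Lambda'}(u)=\int_{(u,1]}\bigl[(1-x)+(x-u)\bigr]x^{-2}\Lambda(\dd x)=(1-u)T_\Lambda(u).
\]
Since $(n+1)\binom{j+1}{n+1}=(j+1)\binom jn$, the claim follows.
\end{proof}

\begin{corollary}
Let $\omega$ be the equilibrium of $\cL^{\Lambda'}$. For $i,j\in\N$, let $q(j,i)$ be the jump rate of $\cR^\Lambda$ from $j$ to $i$, divided by $j$.
\begin{enumerate}
\item With $d\coloneqq\sum_{j\ge2}\omega_{j-1}q(j,1)$, the stationary moments of the $\Lambda$-model are given by
\[
 b_1=\frac{\theta_1}{\theta_0+\theta_1+\sigma\theta_0/(d+\theta_0)},\qquad b_2=\frac{d\,b_1}{d+\theta_0},
\]
\[
 b_{n+1}=\frac1{\sigma\omega_{n-1}}\sum_{i=1}^nb_i\sum_{j>n}\omega_{j-1}q(j,i),\qquad n\ge2 .
\]
\item Start $\cR^\Lambda$ in $2$ and condition it to be killed before it visits $1$. Then it is killed from state $n+1$ with probability $\omega_n$.
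\end{enumerate}
\end{corollary}

\begin{proof}
Let $W$ have the rate matrix $q$ and the constant killing rate $\theta_0$. It has the jump chain of $\cR^\Lambda$ until it visits $1$. As $\cR^\Lambda$ can reach $0$ only from $1$, we have $\beta_n=b_n/b_1$. The upward rate of $W$ is the constant $\sigma$, so $W$ does not explode, $\eps=0$, and $\sum_ng_n=1/\theta_0$.

By Lemma~\ref{Lam}, the equation $nF_{n+1}(g)=0$ from \eqref{Fg} reads
\[
 n\sigma g_{n+1}=\sum_{j>n}g_{j+1}\bigl(C_{m_{\Lambda'}}(j,n)+n\theta_1\one_{\{j=n+1\}}+n\theta_0\bigr),\qquad n\ge1 .
\]
By Lemma~\ref{tech}(3), $(g_{n+1})_{n\ge1}$ thus solves the balance equations of $\cL^{\Lambda'}$. This chain is irreducible, and it is non-explosive because it is dominated by a Yule process. So $\omega$ exists, and $g_{n+1}=A\omega_n$ for $n\ge1$ with a constant $A>0$.

The recursion in (1) is now \eqref{genA} for $n\ge2$. For $n=1$, equations \eqref{genA} and \eqref{Fg} give $\sigma g_1b_2=Ad\,b_1$ and $\sigma g_1=A(d+\theta_0)$. Hence $d<\infty$, and the formula for $b_2$ follows. The one for $b_1$ then comes from the first-step equation $(\sigma+\theta_0+\theta_1)b_1=\sigma b_2+\theta_1$.

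Every excursion of $W$ from $1$ starts in $2$. So, for $j\ge2$, the probability $\theta_0g_j$ that $W$ is killed from $j$ is proportional to the probability that this happens in a given excursion. This proves (2).
\end{proof}

\begin{remark}
For $\Lambda=2\delta_0$ we have $\Lambda'=\Lambda$, and (1) recovers the product formula of \cite{BCDW}. If $\Lambda$ is Lebesgue measure plus $\delta_1$, then $\Lambda'$ is Lebesgue measure. In that case $\omega$ is the geometric distribution found in \cite[Section~3]{CM}.
\end{remark}

\section{Appendix: A technical lemma}

We record some standard properties of Green functions, using the notion of source from \eqref{source}.

\begin{lemma}\label{tech}
Consider the minimal chain with rate matrix $r$ and killing rates $k_i\ge0$, where $d_i\coloneqq r(i)+k_i>0$ for all $i$. Let $H$ be its Green function and $u$ a measure with finite entries.
\begin{enumerate}
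\item Starting in $l$, the expected number of jumps from $i$ to $j$ is $H(l,i)r(i,j)$, and the probability of being killed from $i$ is $H(l,i)k_i$.
\item Let $\nu\ge0$. If $u$ has source $\nu$, then $u\ge\nu H$. If $\nu H$ has finite entries, it has source $\nu$.
\item The measure $u$ has source $\nu\in\mathbb R^\N$ if and only if $J^r_n(u)+\sum_{i\le n}k_iu_i=\nu([n])$ for all $n$.
\item If $r$ is irreducible, $u$ has source $0$ and $u_1=0$, then $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The jump chain has the substochastic matrix $\Pi(i,j)=r(i,j)/d_i$, and
\begin{equation}\label{series}
 H(i,j)=\frac1{d_j}\sum_{m\ge0}\Pi^m(i,j).
\end{equation}
This gives (1). With $x_j\coloneqq u_jd_j$, equation \eqref{source} becomes $x=\nu+x\Pi$. For $\nu\ge0$, iteration shows that $\sum_m\nu\Pi^m$ is its minimal non-negative solution, which is (2).

For (3), sum \eqref{source} over $j\le n$ and cancel the finitely many terms $u_ir(i,j)$ with $i,j\le n$. Conversely, if the summed equations hold, all series in them converge, and taking differences gives \eqref{source}.

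For (4), observe that $u_j=0$ and $r(i,j)>0$ imply $u_i=0$ by \eqref{source}.
\end{proof}

\end{document}
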